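\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\fl}{\mathfrak{f}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
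\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Inside the Essential Spectrum]{Relative Oscillation Theory Inside the Essential Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Krein's spectral shift function of two Sturm--Liouville operators is given by weighted zeros of Wronskians at almost every real energy, including energies in the essential spectrum. The only assumption is that the resolvent difference is trace class. This extends a theorem of Kr\"uger and Teschl, which covers spectral gaps and a smaller class of perturbations.

On the absolutely continuous spectrum the zeros are counted on average over the phases of the Weyl solutions. In general the Wronskian is taken in an explicit gauge which does not depend on the energy. The ordinary Wronskian suffices under the hypotheses of Kr\"uger and Teschl. Without them it can fail on a set of positive measure, even for a bounded perturbation which vanishes at infinity.
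\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Classical oscillation theory counts the eigenvalues of a Sturm--Liouville operator below the essential spectrum by the zeros of a solution. Gesztesy, Simon, and Teschl \cite{gst} reached the gaps of the essential spectrum by counting zeros of Wronskians. Kr\"uger and Teschl \cite{kt} then compared two operators $H_0$, $H_1$ by attaching signs to the zeros of the Wronskian of their Weyl solutions. Their result \cite[Thm.~3.16]{kt} identifies this count with Krein's spectral shift function:
\be\label{eq:kt}
\xi(\lam,H_1,H_0)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)),\qquad
\lam\in\R\setminus(\sig(H_0)\cup\sig(H_1)).
\ee
Here $H_1=H_0+V$, where $V$ has relative bound or relative form bound less than one and $|V|^{1/2}(H_0-i)^{-1}$ is Hilbert--Schmidt. In \cite{kt2} they proved \eqref{eq:kt} for different leading coefficients under hypotheses of the same type. Behrndt, Schmitz, Teschl, and Trunk \cite{bstt} carried the qualitative part of the theory over to different weights.

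The left-hand side of \eqref{eq:kt} is defined for almost every real $\lam$, and for every pair with trace class resolvent difference. One would like to have the formula in the same generality. As it stands it says nothing about bands, dense point spectrum, or singular continuous spectrum, and it is empty if $\sig(H_0)=\R$.

Inside the essential spectrum, descriptions of $\xi$ by solutions are known when the solutions have known asymptotics. For short range perturbations of the free operator, $\xi$ is a multiple of the scattering phase. Borovyk and Makarov \cite{bm} used this to recover $\xi$ as a weak limit and as a Ces\`aro limit of eigenvalue counts on finite intervals. See \cite{gn} for integrable potentials and \cite{mt} for the scattering phase with a finite-gap background. In the abstract setting, Gesztesy and Makarov \cite{gm} and Pushnitski \cite{pu} represented $\xi$ as an average of integer-valued indices built from sandwiched resolvents.

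We will prove a version of \eqref{eq:kt} for almost every $\lam\in\R$ and for every pair of Sturm--Liouville operators with separated boundary conditions and trace class resolvent difference (Theorem~\ref{thm:main}). All three coefficients and the boundary conditions may differ, and nothing is assumed about semiboundedness or the spectral type.

Two changes in the count are needed. First, on the absolutely continuous spectrum $\xi$ need not be an integer and the Weyl solutions are not real. There we average the number of weighted zeros over the real solutions $\re(e^{i\alpha}\psi_{j,\pm})$. Where there is no absolutely continuous spectrum the average is trivial, and we obtain an integer count even inside dense point spectrum.

Second, the Cauchy data of the two equations are identified by an explicit matrix $A(x)\in SL(2,\R)$, independent of $\lam$. Under the hypotheses of \cite{kt} or \cite{kt2} one can take $A=1$ (Theorems~\ref{thm:dom} and \ref{thm:app}). In general one cannot (Theorem~\ref{thm:ex}).

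As in \cite{kt}, we pass from $H_0$ to $H_1$ through operators which agree with $H_1$ to the left of a point $x$ and with $H_0$ to its right. Trace norm convergence of their resolvents yields almost everywhere convergence only along subsequences, so the main task is an estimate which is uniform in $x$. We obtain it on short intervals from a $2\times2$ scattering matrix (Lemma~\ref{lem:max}). We then show that the trace class condition alone makes the resulting bounds summable (Lemma~\ref{lem:sum}).

\section{Weighted zeros of Wronskians of complex solutions}
\label{sec:wz}

Let $-\infty\le a<b\le\infty$ and
\[
\tau_j=\frac1{r_j}\Big(-\frac{d}{dx}p_j\frac{d}{dx}+q_j\Big),\qquad j=0,1,
\]
with real coefficients $p_j^{-1},q_j,r_j\in L^1_{loc}(a,b)$ and $p_j,r_j>0$. Let $H_j$ be a self-adjoint realization of $\tau_j$ with separated boundary conditions (see \cite{wd}). We identify $L^2((a,b),r_jdx)$ with $L^2(a,b)$ by $f\mapsto\sqrt{r_j}f$. Thus a solution of $\tau_ju=zu$ tacitly carries the factor $\sqrt{r_j}$ when it is used as a vector. Scalar products are linear in the second entry, and $f\otimes g$ is the operator with kernel $f(s)g(t)$. We write
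\[
R_j=(H_j-i)^{-1},\qquad T=R_1-R_0,\qquad Q_x=\chi_{(a,x)},\qquad P_x=\chi_{(x,b)},
\]
and $L^1_*=L^1(\R,(1+\lam^2)^{-1}d\lam)$. Our conventions for $\xi$ are in Section~\ref{sec:xi}.

For $u,v\in\C^2$ put
\[
[u,v]=u_1v_2-u_2v_1,\qquad \fl(v)=\frac{[\ol v,v]}{2i},\qquad \zeta_\pm(v)=v_2\pm iv_1 .
\]
Then $\fl(Bv)=\det(B)\fl(v)$ for real matrices $B$, and
\be\label{eq:flux}
\fl(\alpha\ol v+\beta v)=(|\beta|^2-|\alpha|^2)\fl(v),\qquad
|\zeta_+(v)|^2-|\zeta_-(v)|^2=4\fl(v).
\ee
If $\tau_ju=zu$, the Cauchy data $\vec u=(u,p_ju')$ satisfy $\fl(\vec u)'=-\im(z)r_j|u|^2$. The ordinary Wronskian is $W_x(u,v)=[\vec u(x),\vec v(x)]$.

For $\im z>0$ let $\psi_{j,-}(z)$ and $\psi_{j,+}(z)$ be the Weyl solutions of $H_j$ at $a$ and $b$. The Green's function of $H_j$ is symmetric and equals $\psi_{j,-}(s)\psi_{j,+}(t)/W(\psi_{j,+},\psi_{j,-})$ for $s\le t$. Moreover,
\be\label{eq:weyl}
\fl(\vec\psi_{j,+}(z,x))=\im(z)\|P_x\psi_{j,+}\|^2,\qquad
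\fl(\vec\psi_{j,-}(z,x))=-\im(z)\|Q_x\psi_{j,-}\|^2 .
\ee
We normalize by $\zeta_\pm(\vec\psi_{j,\pm}(z,x_0))=1$ at a fixed point $x_0$. By \eqref{eq:flux} the data at $x_0$ are bounded analytic functions of $z$. Hence, for $\lam$ in a set $\mathcal E\subseteq\R$ of full measure, all four solutions have nontrivial nontangential limits $\psi_{j,\pm}(\lam)$. Every $\lam\notin\sig(H_0)\cup\sig(H_1)$ belongs to $\mathcal E$, and there the limits are multiples of the usual real Weyl solutions.

A \emph{gauge} is a continuous map $A:(a,b)\to SL(2,\R)$. For solutions of $\tau_ju_j=zu_j$ we set
\[
W^A_x(u_0,u_1)=[\vec u_0(x),A(x)\vec u_1(x)] .
\]

\begin{definition}\label{def:count}
Let $u_j$ be nontrivial solutions of $\tau_ju_j=\lam u_j$, $\lam\in\R$, and let $a<c<d<b$. If both are real, choose continuous Pr\"ufer angles $\theta_0=\arg\zeta_+(\vec u_0)$ and $\theta_1=\arg\zeta_+(A\vec u_1)$, put $\Delta=\theta_1-\theta_0$, and set
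\[
\#^A_{(c,d)}(u_0,u_1)=\lceil\Delta(d)/\pi\rceil-\lfloor\Delta(c)/\pi\rfloor-1 .
\]
For complex solutions set
\be\label{eq:mean}
\#^A_{(c,d)}(u_0,u_1)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi
\#^A_{(c,d)}\big(\re(e^{i\alpha}u_0),\re(e^{i\beta}u_1)\big)\,d\alpha\,d\beta .
\ee
The limit as $c\downarrow a$ and $d\uparrow b$, if it exists, is denoted by $\#^A(u_0,u_1)$. For $A=1$ we omit the superscript.
\end{definition}

For real solutions and $A=1$ this is the number of weighted sign flips from \cite{kt}. For multiples of real solutions the integrand in \eqref{eq:mean} is almost everywhere constant, so the two definitions are consistent.

The count is the boundary value of a winding number at complex energies, much as for the rotation number of Johnson and Moser \cite{jm}. Let
\[
D_x(z)=W^A_x(\psi_{0,+}(z),\psi_{1,-}(z)).
\]
By \eqref{eq:weyl}, $D_x(z)\ne0$ for $\im z>0$. For fixed $x$, the Luzin--Privalov theorem then gives $D_x(\lam)\ne0$ for a.e.\ $\lam$. With a branch of the argument which is continuous in $x$, put
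\begin{align*}
N_{c,d}(z)&=-\frac1\pi\big(\arg D_d(z)-\arg D_c(z)\big), && \im z>0,\\
N_{c,d}(\lam)&=\#^A_{(c,d)}(\psi_{0,+}(\lam),\psi_{1,-}(\lam)), && \lam\in\mathcal E .
\end{align*}

\begin{lemma}\label{lem:wind}
If $\lam\in\mathcal E$ and $D_c(\lam)D_d(\lam)\ne0$, then $N_{c,d}(\lam)=\lim_{\eps\downarrow0}N_{c,d}(\lam+i\eps)$. In particular, $N_{c,d}(\lam)+N_{d,e}(\lam)=N_{c,e}(\lam)$ if also $D_e(\lam)\ne0$.
\end{lemma}

\begin{proof}
Consider continuous paths $u,v:[c,d]\to\C^2\setminus\{0\}$ with $\fl(u)\ge0\ge\fl(v)$ and with $[u,v]\ne0$ at $c$ and $d$. By \eqref{eq:flux},
\[
2i[u,v]=\zeta_+(u)\zeta_-(v)(1-k),\qquad
k=\frac{\zeta_-(u)\zeta_+(v)}{\zeta_+(u)\zeta_-(v)},\qquad |k|\le1 .
\]
With $\Arg$ the principal branch, define
\[
\Omega(u,v)=-\frac1\pi\Big(\arg\zeta_+(u)+\arg\zeta_-(v)+\Arg(1-k)\Big)\Big|_c^d .
\]
This is continuous under uniform convergence of such paths, and constant factors in $u$, $v$ do not change it. For $u=\vec\psi_{0,+}(z)$ and $v=A\vec\psi_{1,-}(z)$ it equals $N_{c,d}(z)$. For real paths we have $k=e^{2i\Delta}$ and $\Arg(1-k)=\Delta-\pi\lfloor\Delta/\pi\rfloor-\pi/2$, so $\Omega$ is the count of Definition~\ref{def:count}.

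Now take $u=\vec\psi_{0,+}(\lam)$ and $v=A\vec\psi_{1,-}(\lam)$. The limit in the lemma is $\Omega(u,v)$. Replace the paths by $u+w\ol u$ and $v+w'\ol v$, where $|w|,|w'|<1$. The sign conditions persist by \eqref{eq:flux}. At $c$ and $d$ the function $k$ is analytic in $(w,w')$, bounded by one, and different from $1$ at the origin, so it omits the value $1$. Furthermore, $\zeta_+(u+w\ol u)/\zeta_+(u)$ has positive real part, and likewise for $\zeta_-$ and $v$. Hence $\Omega(u+w\ol u,v+w'\ol v)$ is bounded and harmonic in each variable.

So $\Omega(u,v)$ is the mean of the radial limits over the points $(e^{-2i\alpha},e^{-2i\beta})$. At almost all of these points the polynomials $[u+w\ol u,v+w'\ol v]$, taken at $c$ and at $d$, are nonzero. There the radial limit is the integrand in \eqref{eq:mean}.
\end{proof}

For $x\in(a,b)$ let $H^x$ be the self-adjoint operator which acts as $\tau_1$ on $(a,x)$ and as $\tau_0$ on $(x,b)$, with the boundary condition of $H_1$ at $a$, that of $H_0$ at $b$, and
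\be\label{eq:interface}
\vec f(x+)=\pm A(x)\vec f(x-).
\ee
Its Weyl solutions are the continuations of $\psi_{1,-}$ and $\psi_{0,+}$, and their Wronskian is $\pm D_x$. Put $R^x=(H^x-i)^{-1}$. The two signs in \eqref{eq:interface} give operators which are conjugate by $Q_x-P_x$. In the next theorem and in Sections~\ref{sec:fin}--\ref{sec:gauge} the sign may be chosen separately for each $x$. For the ordinary Wronskian we always take $+$.

\begin{theorem}\label{thm:fin}
For every gauge and $a<c<d<b$, the difference $R^d-R^c$ is trace class. The function $N_{c,d}(\lam)$ is a spectral shift function $\xi(\lam,H^d,H^c)$, and $N_{c,d}(z)$ is its Poisson integral.
\end{theorem}

We postpone the proof to Section~\ref{sec:fin}.

\section{Relative oscillation theory at almost every energy}
\label{sec:rot}

We first define the gauge. It involves only the Weyl solutions at $z=i$. For $x\in(a,b)$ put
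\be\label{eq:data}
e_j=\frac{Q_x\psi_{j,-}(i)}{\|Q_x\psi_{j,-}(i)\|},\qquad
\ev_j=\frac{\vec\psi_{j,-}(i,x)}{\|Q_x\psi_{j,-}(i)\|},\qquad
\rho_j=\frac{[\vec\psi_{j,+}(i,x),\ol{\ev_j}]}{[\vec\psi_{j,+}(i,x),\ev_j]} .
\ee
Then $\fl(\ev_j)=-1$ and $\ol{\ev_j}-\rho_j\ev_j$ is a multiple of $\vec\psi_{j,+}(i,x)$, so $|\rho_j|<1$. Let
\[
t_j=\sqrt{1-|\rho_j|^2},\qquad Z(x)=\ol{\rho_0}\rho_1+t_0t_1\spr{e_1}{e_0}^2 .
\]
If $T$ is compact, then $|Z(x)|\to1$ at both endpoints (Lemma~\ref{lem:gauge}). We can therefore choose a continuous function $\om$ on $(a,b)$ with $|\om|=1$ and $\om^2=Z/|Z|$ near $a$ and near $b$. Let $A(x)$ be the real matrix determined by
\be\label{eq:gauge}
A(x)\,\om(x)\ev_1(x)=\ev_0(x).
\ee
Since $\fl(\ev_0)=\fl(\ev_1)$, its determinant is one. If $H_1=H_0$, then $Z=1$ and we may take $A=1$.

\begin{theorem}\label{thm:main}
Suppose that $R_1-R_0$ is trace class and let $A$ be the gauge \eqref{eq:gauge}. Then, with a suitable choice of the additive constant in $\xi$,
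\be\label{eq:main}
\xi(\lam,H_1,H_0)=\#^A(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))
\ee
for almost every $\lam\in\R$ and for every real $\lam\notin\sig(H_0)\cup\sig(H_1)$. For these $\lam$ the Wronskian $W^A_x(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))$ has no zeros near $a$ and $b$. The limit which defines the right-hand side also exists in $L^1_*$.
\end{theorem}

The proof is completed in Section~\ref{sec:gauge}, where the constant is identified in \eqref{eq:const}.

\begin{corollary}
Suppose in addition that $H_0$ has no absolutely continuous spectrum in an open interval $J$. Then for a.e.\ $\lam\in J$ the solutions $\psi_{j,\pm}(\lam)$ are real up to constant factors. Hence \eqref{eq:main} holds a.e.\ in $J$ with the integer count and without averaging.
\end{corollary}

\begin{proof}
By the Kuroda--Birman theorem \cite[Chap.~6]{ya}, the Dirichlet restrictions of $H_0$ and $H_1$ to $(a,x_0)$ and $(x_0,b)$ have no absolutely continuous spectrum in $J$ either. So their Weyl functions have real boundary values a.e.\ in $J$.
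\end{proof}

The gauge can be omitted if the truncated perturbations are dominated in the following sense.

\begin{hypothesis}\label{hyp:dom}
Let $A=1$. There are a point $z_0$ in the resolvent sets of $H_0$, $H_1$, and all $H^x$, Hilbert--Schmidt operators $G_1$, $G_2$, and uniformly bounded operators $K_x$ in some Hilbert space, such that
\[
(H^x-z_0)^{-1}-(H_0-z_0)^{-1}=G_1K_xG_2 .
\]
Moreover, $(H^x-z_0)^{-1}$ tends weakly to $(H_0-z_0)^{-1}$ as $x\downarrow a$ and to $(H_1-z_0)^{-1}$ as $x\uparrow b$.
\end{hypothesis}

\begin{theorem}\label{thm:dom}
Under Hypothesis~\ref{hyp:dom}, $R_1-R_0$ is trace class and the conclusions of Theorem~\ref{thm:main} hold for the pair $\psi_{0,+}$, $\psi_{1,-}$ with $A=1$. In particular,
\[
\xi(\lam,H_1,H_0)=\#(\psi_{0,+}(\lam),\psi_{1,-}(\lam))\qquad\text{for a.e. }\lam\in\R .
\]
\end{theorem}

This is proved in Section~\ref{sec:end}. Reflecting the interval gives the corresponding statement for $\psi_{0,-}$, $\psi_{1,+}$. For the ordinary Wronskian the trace class condition alone is not enough:

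\begin{theorem}\label{thm:ex}
There are operators $H_j=-\frac{d^2}{dx^2}+q_j$ on $(0,\infty)$, with Dirichlet conditions at $0$ and $q_j\ge1$, with the following properties. The difference $q_1-q_0$ is bounded and tends to zero, $R_1-R_0$ is trace class, and for a.e.\ $\lam$ in some interval $\#_{(c,d)}(\psi_{0,+}(\lam),\psi_{1,-}(\lam))$ has no finite limit as $c\downarrow0$, $d\uparrow\infty$.
\end{theorem}

\section{Applications and a counterexample}
\label{sec:app}

In this section $A=1$ and $r_0=r_1=r$. Cases (i) and (ii) of the next theorem contain the settings of \cite[Thm.~3.16]{kt} and \cite[Thm.~4.11]{kt2}. Case (iii) needs no relative bound.

\begin{theorem}\label{thm:app}
Hypothesis~\ref{hyp:dom} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $p_0=p_1$ and $H_1=H_0+V$, where $V=r^{-1}(q_1-q_0)$ has $H_0$-bound less than one and $|V|^{1/2}R_0$ is Hilbert--Schmidt.
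\item[(ii)] $H_0$ is bounded from below, with form $h_0$, and $p_1/p_0$, $p_0/p_1$ are bounded. The map $\Gamma f=(|q_1-q_0|^{1/2}f,|p_1-p_0|^{1/2}f')$ is bounded from the form domain to $L^2((a,b),dx)^2$, and $\Gamma R_0$ is Hilbert--Schmidt. For some $\kappa>0$ and $E>-\inf\sig(H_0)$ the forms
\[
h^x(f)=h_0(f)+\int_a^x\big((p_1-p_0)|f'|^2+(q_1-q_0)|f|^2\big)dt,\qquad a<x\le b,
\]
satisfy $h^x+E\ge\kappa(h_0+E)$, and $H_1$ is the operator of $h^b$.
\item[(iii)] $p_1\le p_0$, $q_1\le q_0$, and $H_1$ is bounded from below. Each endpoint is either limit point for both operators, or regular for both with the same boundary condition. The difference $R_1-R_0$ is trace class.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $H^x=H_0+Q_xV$. These operators converge strongly on $\dom(H_0)$ at both endpoints, so their resolvents converge strongly. With $v=|V|^{1/2}$ and $S_x=Q_x\sgn V$,
\[
R^x-R_0=(vR_0^*)^*\big(-S_x+S_x\ol{vR^xv}S_x\big)(vR_0).
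\]
The norms $\|V(|H^x|+1)^{-1}\|$ are uniformly bounded. By the Heinz inequality so are $\|v(|H^x|+1)^{-1/2}\|$, and hence the norms of the closures $\ol{vR^xv}$.

(ii) Every $f\in\dom(H^x)$ is the sum of an element of $\dom(H_1)$ supported in $(a,x)$, an element of $\dom(H_0)$ supported in $(x,b)$, and a compactly supported function. Integrating by parts in the last term shows that $H^x$ is the operator of $h^x$. Put $G=\Gamma(H_0+E)^{-1}$, $B=\Gamma(H_0+E)^{-1/2}$, and $S_x=Q_x\diag(\sgn(q_1-q_0),\sgn(p_1-p_0))$. Then $1+B^*S_xB\ge\kappa$ and
\begin{align*}
(H^x+E)^{-1}&=(H_0+E)^{-1/2}(1+B^*S_xB)^{-1}(H_0+E)^{-1/2}\\
&=(H_0+E)^{-1}+G^*\big(-S_x+S_xB(1+B^*S_xB)^{-1}B^*S_x\big)G .
\end{align*}
The middle factor is bounded and strongly continuous for $a\le x\le b$.

(iii) For each of the operators, a form core is given by the absolutely continuous functions with $\int p|f'|^2<\infty$ which vanish near limit point endpoints and at Dirichlet endpoints. Hence $H_1\le H^d\le H^c\le H_0$ for $c<d$. For $E>-\inf\sig(H_1)$ we get
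\[
0\le(H^x+E)^{-1}-(H_0+E)^{-1}\le S:=(H_1+E)^{-1}-(H_0+E)^{-1}.
\]
So the middle term is $S^{1/2}K_xS^{1/2}$ with $0\le K_x\le1$. If $a$ is limit point, the functions in $\dom(H_0)$ which vanish near $a$ form a core, and each satisfies $H^xf=H_0f$ for $x$ close to $a$. If $a$ is regular, the Green's functions converge locally uniformly as $x\downarrow a$. Either way the resolvents converge weakly, and the same argument applies at $b$.
\end{proof}

For monotone perturbations the zeros also decide whether the trace class condition holds.

\begin{theorem}
Assume Theorem~\ref{thm:app}~(iii) without the trace class condition, and let $E>-\inf\sig(H_1)$. Then
\[
\tr\big((H_1+E)^{-1}-(H_0+E)^{-1}\big)
=\int_{-E}^\infty\frac{\#(\psi_{0,+}(\lam),\psi_{1,-}(\lam))}{(\lam+E)^2}\,d\lam ,
\]
where both sides may be infinite.
\end{theorem}

\begin{proof}
For $\lam<\inf\sig(H_1)$ no $H^x$ has the eigenvalue $\lam$. So $D_x(\lam)$ has no zeros and $N_{c,d}(\lam)=0$. By Theorem~\ref{thm:fin} and \eqref{eq:krein}, the identity holds for $H^d$, $H^c$, and $N_{c,d}$. As $(c,d)$ grows, the nonnegative resolvent difference increases weakly to $S$. The count $N_{c,d}(\lam)$ is nondecreasing as well (\cite[Sect.~2]{kt2}, \cite[Sect.~2.2]{bstt}). Now use monotone convergence on both sides.
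\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For $n\ge1$ let $B_n=(2n-1,2n)$, with midpoint $m_n$, and let $\eps_n=1/(4\sqrt n)$. Since $\sum\eps_n^2=\infty$, we can choose $E_n\in[2,4]$ such that every point of $(2,3)$ lies in infinitely many of the intervals $(E_n-\eps_n^2,E_n)$. Put $q_0=E_n$ on $B_n$ and $q_0=4^n$ on $[2n,2n+1]$, $n\ge0$. Let $q_1=q_0+V$ with
\[
V=\sum_{n\ge1}\eps_n\big(\chi_{(m_n,m_n+\eps_n)}-\chi_{(m_n-\eps_n,m_n)}\big).
\]
Then $H_0$, $H_1$, and all $H^x$ are bounded below by $1$.

The primitive $F(x)=\int_0^xV$ is supported in $\bigcup B_n$, and $\|F\|_{L^1}=\sum\eps_n^3<\infty$. We have
\[
\spr{f}{(H_0^{-1}-H_1^{-1})g}=-\int_0^\infty F\,\big(\ol{H_0^{-1}f}\,H_1^{-1}g\big)'dt .
\]
As $q_j$ is bounded on $\bigcup B_n$, the functionals $g\mapsto(H_j^{-1}g)(t)$ and $g\mapsto(H_j^{-1}g)'(t)$ are bounded uniformly for $t$ in this set. So $H_0^{-1}-H_1^{-1}$ is an absolutely convergent integral of operators of rank at most two, and is trace class.

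Now compare $H^{m_n}$ and $H^{2n-1}$, which differ only on $B_n$. In both we insert Dirichlet conditions at the two ends of $B_n$, one after the other. Consider such a step at a point $y$, for an operator with form $h\ge1$ and Green's function $G$ at $z=0$. The inverse changes by a rank one operator of norm
\[
\frac{\|G(\cdot,y)\|^2}{G(y,y)}\le G(y,y)=\sup_f\frac{|f(y)|^2}{h(f)}\le C2^{-n}.
\]
The first inequality holds because $0\le G(t,y)\le G(y,y)e^{-|t-y|}$, the potential being at least one. The last holds because $y$ is an endpoint of a unit interval on which the potential is at least $4^{n-1}$.

Let $\nu_n$ be the difference of the eigenvalue counting functions of the two Dirichlet operators on $B_n$. Both $\nu_n$ and $N_{2n-1,m_n}$ vanish on $(-\infty,1)$. By Theorem~\ref{thm:fin} and \eqref{eq:rankone},
\[
\int_1^\infty|N_{2n-1,m_n}(\lam)-\nu_n(\lam)|\,\lam^{-2}d\lam\le4C2^{-n}.
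\]
Hence $N_{2n-1,m_n}-\nu_n\to0$ almost everywhere.

The unperturbed ground state on $B_n$ has energy $\pi^2+E_n$, and its square $2\sin^2(\pi x)$ is at least one on $(m_n-\eps_n,m_n)$. Using it as a trial function gives $\nu_n\ge1$ on $(\pi^2+E_n-\eps_n^2,\pi^2+E_n)$. So $\limsup_nN_{2n-1,m_n}(\lam)\ge1$ for a.e.\ $\lam\in(\pi^2+2,\pi^2+3)$. By the additivity in Lemma~\ref{lem:wind}, $N_{c,d}(\lam)$ violates the Cauchy criterion for almost all of these $\lam$.
\end{proof}

\section{Finite intervals and a maximal estimate}
\label{sec:fin}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Fix $z$ with $\im z>0$ and decompose the resolvent difference according to $(a,c)$, $(c,d)$, $(d,b)$. All blocks except the middle diagonal one have finite rank. The middle block of each resolvent is a finite rank perturbation of the resolvent of a regular problem, and has a continuous Green's function. So the difference is trace class, and its trace is the integral of its kernel over the diagonal. The signs in \eqref{eq:interface} do not affect the diagonal.

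For $x=c,d$ let $\phi_x$ and $\varphi_x$ solve $\tau_1\phi_x=z\phi_x$ and $\tau_0\varphi_x=z\varphi_x$ with
\[
\vec\phi_x(x)=A(x)^{-1}\vec\psi_{0,+}(x)/D_x,\qquad
\vec\varphi_x(x)=A(x)\vec\psi_{1,-}(x)/D_x .
\]
The diagonal Green's function of $H^x$ is $\phi_x\psi_{1,-}$ on $(a,x)$ and $\varphi_x\psi_{0,+}$ on $(x,b)$. Since $W(\phi_x,\psi_{1,-})=1$, the difference $\phi_d-\phi_c$ is a multiple of $\psi_{1,-}$. Let a dot denote $\partial_z$. The standard identities $W_t(u,\dot v)'=-r_1uv$ for solutions $u$, $v$ and $\int_a^c\psi_{1,-}^2r_1=-W_c(\psi_{1,-},\dot\psi_{1,-})$ give
\[
\int_a^c(\phi_d-\phi_c)\psi_{1,-}r_1+\int_c^d\phi_d\psi_{1,-}r_1
=-\frac{W^A_x(\psi_{0,+},\dot\psi_{1,-})}{D_x}\bigg|_{x=c}^{x=d}.
\]
In the same way,
\[
\int_d^b(\varphi_d-\varphi_c)\psi_{0,+}r_0-\int_c^d\varphi_c\psi_{0,+}r_0
=-\frac{W^A_x(\dot\psi_{0,+},\psi_{1,-})}{D_x}\bigg|_{x=c}^{x=d}.
\]
So the trace is $-\partial_z\log(D_d/D_c)$. Integrate \eqref{eq:krein} in $z$ and take imaginary parts. This shows that $N_{c,d}(z)$ is the Poisson integral of a spectral shift function. Fatou's theorem and Lemma~\ref{lem:wind} identify that function with $N_{c,d}(\lam)$.
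\end{proof}

The next lemma bounds $N_{c,x}(\lam)$ for all $x$ in an interval by a single function of $\lam$. The computation of the integral of this function is a form of spectral averaging (compare \cite{al}, \cite{bs}).

\begin{lemma}\label{lem:max}
For every $\Lambda\ge1$ there are $C,\eps_0>0$, depending only on $\Lambda$, with the following property. Let $I=[c,d]\subset(a,b)$ and $0<\eps\le\eps_0$, and suppose
\[
\|\chi_IR^x\chi_I\|\le\frac1{2\Lambda},\qquad\|R^x-R^c\|\le\eps\qquad\text{for all }x\in I .
\]
Then there is a function $h\ge0$ with $\|h\|_{L^1_*}\le C\eps$ such that, for a.e.\ real $\lam$ with $|\lam-i|\le\Lambda$ and $h(\lam)<1$,
\[
D_x(\lam)\ne0\quad(c\le x\le d),\qquad |N_{c,x}(\lam)|\le h(\lam)\quad(c<x\le d).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a scattering matrix.} Let $e_-$ and $e_+$ be the functions $Q_c\psi_{1,-}(i)$ and $P_d\psi_{0,+}(i)$, normalized in $L^2$. Let $\ev_-$, $\ev_+$ be their Cauchy data at $c$, $d$, so that $\fl(\ev_\pm)=\pm1$. For $\im z\ge0$ let $u$ solve the equation of $H^x$ at energy $z$ on $I$, including \eqref{eq:interface}. Write
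\[
\vec u(c-)=\alpha_-\ol{\ev_-}+\beta_-\ev_-,\qquad
\vec u(d+)=\alpha_+\ol{\ev_+}+\beta_+\ev_+ .
\]
By \eqref{eq:flux}, the vectors $\alpha=(\alpha_-,\alpha_+)$ and $\beta=(\beta_-,\beta_+)$ satisfy $|\alpha|^2=|\beta|^2+\im(z)\|\chi_Iu\|^2$. So $\alpha$ determines $u$, and $\beta=\Sigma_x(z)\alpha$ with a contraction $\Sigma_x(z)$. It is analytic in $z$ up to the real axis and unitary there.

Changing the sign in \eqref{eq:interface} conjugates $\Sigma_x$ by $\diag(1,-1)$. Therefore $\det\Sigma_x$, and the eigenvalues of $s\Sigma_x$ for diagonal $s$, are independent of the sign and continuous in $x$.

Extend $u$ by $\alpha_\pm\ol{e_\pm}+\beta_\pm e_\pm$ to a function $f\in\dom(H^x)$, and put $g=\alpha_-\ol{e_-}+\alpha_+\ol{e_+}$. Then $(H^x-i)f=-2ig+(z-i)\chi_If$. For $|z-i|\le\Lambda$ this gives
\[
f=-2i\big(1-(z-i)R^x\chi_I\big)^{-1}R^xg,\qquad \beta_\pm=\spr{e_\pm}{f-g},
\]
where the inverse has norm at most $1+2\Lambda$ by the Neumann series. Hence $\|\Sigma_x(z)-\Sigma_c(z)\|\le C(\Lambda)\eps$. For suitable $C$ and $\eps_0$, and for real $\lam$ with $|\lam-i|\le\Lambda$, we can thus write
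\be\label{eq:X}
\Sigma_x(\lam)=\Sigma_c(\lam)e^{iX_x},\qquad X_x=X_x^*,\qquad\|X_x\|\le\vartheta:=C\eps/2\le1 .
\ee

\emph{Step 2: a formula for the count.} In this step we may take the sign $+$. Let $M_x(z)$ be the transfer matrix, $\vec u(d+)=M_x\vec u(c-)$. For any $s=\diag(s_-,s_+)$,
\begin{align*}
2i(\alpha_--s_-\beta_-)&=[\ev_-+s_-\ol{\ev_-},\vec u(c-)],\\
-2i(\alpha_+-s_+\beta_+)&=[\ev_++s_+\ol{\ev_+},M_x\vec u(c-)].
\end{align*}
Take the determinant of these two linear forms in $\vec u(c-)$ and compare with the case $s=0$. This yields $L_x:=[\ev_+,M_x\ev_-]\ne0$ and
\be\label{eq:det}
[\ev_++s_+\ol{\ev_+},M_x(\ev_-+s_-\ol{\ev_-})]=L_x\det(1-s\Sigma_x).
\ee
For real $z$ the matrix $M_x$ is real, and the coefficient of $s_-s_+$ shows $\det\Sigma_x=\ol{L_x}/L_x$.

Choose $s_\pm(z)$ so that $\vec\psi_{1,-}(z,c)$ is a multiple of $\ev_-+s_-\ol{\ev_-}$ and $\vec\psi_{0,+}(z,d)$ is a multiple of $\ev_++s_+\ol{\ev_+}$. By \eqref{eq:flux} and \eqref{eq:weyl}, these functions are analytic with $|s_\pm|<1$ for $\im z>0$. They have limits on $\mathcal E$, and $s_\pm(i)=0$. The left-hand side of \eqref{eq:det} is now $D_x(z)$, up to a nonzero factor independent of $x$. Put
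\[
K(z)=s(z)\Sigma_c(z),\qquad \Phi_K(X)=\tfrac12\tr X-\im\tr\Log(1-Ke^{iX}),
\]
with the principal logarithm. Take arguments in \eqref{eq:det} and let $z\to\lam$. By \eqref{eq:X}, $|\tr X_x|<\pi$ on $I$, so the continuous increment of $-\arg L_x(\lam)$ from $c$ to $x$ is $\frac12\tr X_x$. Lemma~\ref{lem:wind} now gives
\be\label{eq:NPhi}
\pi N_{c,x}(\lam)=\Phi_{K(\lam)}(X_x)-\Phi_{K(\lam)}(0)\qquad\text{if }D_c(\lam)D_x(\lam)\ne0 .
\ee

\emph{Step 3: the majorant.} Suppose $\|K\|<1$, and let $Y\ge0$ commute with $X=X^*$. With $B=Ke^{i(X+tY)}$,
\[
\frac{d}{dt}\Phi_K(X+tY)=\frac12\re\tr\big((1+B)(1-B)^{-1}Y\big)\ge0 .
\]
Consequently,
\be\label{eq:mono}
\Phi_K(-\vartheta)\le\Phi_K(X)\le\Phi_K(\vartheta)\qquad\text{for }\|X\|\le\vartheta .
\ee
By continuity this remains true for $\|K\|\le1$ as long as the logarithms are defined. Define
\[
h(z)=\frac{\Phi_{K(z)}(\vartheta)-\Phi_{K(z)}(-\vartheta)}{\pi}
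=\sum_k\frac1{2\pi}\int_{-\vartheta}^{\vartheta}\re\frac{1+ke^{it}}{1-ke^{it}}\,dt ,
\]
where $k$ runs over the two eigenvalues of $K(z)$. Each term is the harmonic measure at $k$ of the arc $\{e^{it}:|t|<\vartheta\}$. Thus $0\le h\le2$. The first expression shows that $h$ is harmonic for $\im z>0$. Since $K(i)=0$, its boundary values satisfy
\[
\|h\|_{L^1_*}=\pi h(i)=2\vartheta=C\eps .
\]
We discard the $\lam\notin\mathcal E$ and the null set on which one of the bounded analytic functions $\det(1-e^{\pm i\vartheta}K)$ vanishes. This exceptional set does not depend on $x$.

Suppose $D_x(\lam)=0$ for some $x\in I$. Then $\vec\psi_{0,+}$ and $A\vec\psi_{1,-}$ are parallel at $x$, so $\fl$ vanishes on both by \eqref{eq:weyl}. For real $\lam$, $\fl$ is constant along solutions. Hence $|s_\pm(\lam)|=1$ and $K(\lam)$ is unitary. Since $K(\lam)e^{iX_x}$ has the eigenvalue $1$, the matrix $K(\lam)$ has an eigenvalue on the closure of the arc. The two endpoints were excluded, so $h(\lam)\ge1$.

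Therefore $h(\lam)<1$ implies $D_x(\lam)\ne0$ on $I$. The bound on $N_{c,x}$ then follows from \eqref{eq:NPhi} and \eqref{eq:mono}.
\end{proof}

\section{Passing to the endpoints}
\label{sec:end}

We now cut $(a,b)$ into intervals to which Lemma~\ref{lem:max} applies. Partitions of this kind are familiar from the theory of Hardy operators \cite{eeh}. From here on, Weyl solutions without an argument are taken at $z=i$.

Given $y_0<y_1<\dots$ with $y_n\uparrow b$, write $I_n=[y_n,y_{n+1}]$, $\chi_n=\chi_{I_n}$, and $\hat\chi_n=\chi_{n-1}+\chi_n+\chi_{n+1}$. We call the sequence a \emph{grid} at $b$ if there is $\gam\in(0,1)$ with
\[
\|\chi_{n-1}R_0\chi_n\|\ge\gam,\qquad n\ge1 .
\]
Grids at $a$ are defined by reflection. The operator $Q_{y_n}R_0P_{y_n}$ is a multiple of $Q_{y_n}\psi_{0,-}\otimes P_{y_n}\psi_{0,+}$ and has norm at most one. On a grid we therefore have
\be\label{eq:loc}
\|\chi_{n-1}\psi_{0,-}\|\ge\gam\|Q_{y_n}\psi_{0,-}\|,\qquad
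\|\chi_n\psi_{0,+}\|\ge\gam\|P_{y_n}\psi_{0,+}\| .
\ee
Iterating the second inequality gives
\be\label{eq:decay}
\|Q_{y_n}R_0P_{y_m}\|\le\kappa^{m-n},\qquad 1\le n\le m,\qquad\kappa=\sqrt{1-\gam^2}.
\ee
If $T$ is compact, then $\|T\chi_n\|\to0$. So for large $n$, \eqref{eq:loc} also holds for $\psi_{1,\pm}$, with $\gam/2$ in place of $\gam$.

\begin{lemma}\label{lem:grid}
Let $0<\delta<1$. Either $\|R_0P_x\|\le\delta$ for some $x$, or there is a grid at $b$ with $\|R_0\chi_n\|\le2\delta$ for all $n$.
\end{lemma}

\begin{proof}
Suppose the first alternative fails. For $[x,y]\subset(a,b)$ the operator $R_0\chi_{(x,y)}$ depends continuously on $x$, $y$ in the Hilbert--Schmidt norm. So we can choose $x_0<x_1<\dots$ with $\|R_0\chi_{(x_n,x_{n+1})}\|=\delta$, and necessarily $x_n\uparrow b$. Since $\im R_0=R_0^*R_0$, the compression of $R_0$ to $(x_n,x_{n+1})$ has norm at least $\delta^2$. Apply \eqref{eq:hardy} to its two triangular parts. This gives $y_n\in(x_n,x_{n+1})$ with
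\[
\|\chi_{(x_n,y_n)}R_0\chi_{(y_n,x_{n+1})}\|\ge\delta^2/4 .
\]
The points $y_n$ form the required grid.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $T$ be trace class and let $A$ be a gauge. Suppose the signs in \eqref{eq:interface} can be chosen so that
\begin{enumerate}
\item[(a)] $R^x\to R_0$ as $x\downarrow a$ and $R^x\to R_1$ as $x\uparrow b$, in trace norm;
\item[(b)] $\sum_n\sup_{x\in I_n}\|\hat\chi_n(R^x-R_0)\hat\chi_n\|<\infty$ for every grid at $a$ or $b$.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm:main} hold for this gauge and the pair $\psi_{0,+}$, $\psi_{1,-}$.
\end{lemma}

\begin{proof}
Fix $\Lambda\ge1$ and put $\delta=1/(8\Lambda)$. We claim that there are $y_n\uparrow b$ and numbers $\eps_n>0$ with
\be\label{eq:cells}
\|R_0\chi_n\|\le2\delta,\qquad\sup_{x\in I_n}\|R^x-R^{y_n}\|\le\eps_n,\qquad\sum_n\eps_n<\infty .
\ee
In the first case of Lemma~\ref{lem:grid} this follows from (a), by letting $y_n$ tend to $b$ fast enough. In the second case take the grid, and let $X=R^x-R^{y_n}$ with $x\in I_n$. Every function in the range of $X$ is a multiple of $\psi_{1,-}$ on $(a,y_n)$ and a multiple of $\psi_{0,+}$ on $(y_{n+1},b)$. By \eqref{eq:loc}, $\|Xf\|\le2\gam^{-1}\|\hat\chi_nXf\|$ for large $n$. As the kernel of $X$ is symmetric,
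\[
\|X\|\le2\gam^{-1}\|\hat\chi_nX\|=2\gam^{-1}\|X\hat\chi_n\|\le4\gam^{-2}\|\hat\chi_nX\hat\chi_n\| .
\]
So \eqref{eq:cells} follows from (b).

For large $n$ and $x\in I_n$ we also have
\[
\|\chi_nR^x\chi_n\|\le2\delta+\|T\chi_n\|+\|R^x-R_1\|\le\frac1{2\Lambda}.
\]
Lemma~\ref{lem:max} provides functions $h_n$ with $\sum\|h_n\|_{L^1_*}<\infty$, and hence $\sum h_n(\lam)<\infty$ a.e. Thus for a.e.\ $\lam$ with $|\lam-i|\le\Lambda$ and all sufficiently large $m$,
\[
D_x(\lam)\ne0,\qquad|N_{x,x'}(\lam)|\le2\sum_{n\ge m}h_n(\lam),\qquad y_m\le x<x'<b .
\]
The same argument works at $a$, where the limit of $R^x$ is $R_0$. Since $\Lambda$ was arbitrary, for a.e.\ $\lam\in\R$ the Wronskian has no zeros near the endpoints and $N_{c,d}(\lam)$ has a finite limit $N(\lam)$.

Fix a spectral shift function $\xi$ for $H_1$, $H_0$. By Theorem~\ref{thm:fin}, (a), and \eqref{eq:xibound}, there are constants $C_{c,d}$ with $N_{c,d}-C_{c,d}\to\xi$ in $L^1_*$. Along every sequence $c_k\downarrow a$, $d_k\uparrow b$, the constants $C_{c_k,d_k}$ therefore tend to $N-\xi$ locally in measure. So $N-\xi$ is a.e.\ constant, and $N_{c,d}\to N$ in $L^1_*$.

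Finally, let $\lam\notin\sig(H_0)\cup\sig(H_1)$. By (a), some open interval $J\ni\lam$ contains no spectrum of $H_0$, of $H_1$, or of $H^x$ for $x$ near the endpoints. For these $x$ and $\mu\in J$ we have $D_x(\mu)\ne0$. So for $c$ near $a$, $d$ near $b$, and $\mu\in J$, the integer $N_{c,d}(\mu)$ is continuous in $(c,d,\mu)$, and hence constant. Thus $N$ exists and is constant on $J$, and the identity holds at $\lam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Approximating $G_1$, $G_2$ by finite rank operators shows that $\{G_1K_xG_2\}$ is relatively compact in the trace class. So the weak limits in Hypothesis~\ref{hyp:dom} are trace norm limits. For self-adjoint $H$, $H'$ put $X(z)=(H-z)^{-1}-(H'-z)^{-1}$ and $B_H=1+(i-z_0)(H-i)^{-1}$. The first resolvent identity gives
\[
X(i)=B_HX(z_0)B_{H'}=B_{H'}X(z_0)B_H .
\]
Hence $T$ is trace class and (a) holds. Now take $H=H^x$, $H'=H_0$, and $B=B_{H_0}$. Since $B_H=B+(i-z_0)X(i)$,
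\[
R^x-R_0=B\big(X(z_0)+(i-z_0)X(z_0)B_HX(z_0)\big)B=BG_1\tilde K_xG_2B
\]
with uniformly bounded $\tilde K_x$. So the $n$-th term in (b) is at most a constant times $\|\hat\chi_nBG_1\|_{\mathcal J^2}\|G_2B\hat\chi_n\|_{\mathcal J^2}$. This is summable by the Cauchy--Schwarz inequality, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Approximation under the trace class condition alone}
\label{sec:gauge}

The operators $R_0+Q_xTQ_x$ join $R_0$ to $R_1$ in trace norm, but they are in general not resolvents of self-adjoint operators. The gauge \eqref{eq:gauge} is designed to keep $R^x$ close to them. The error is measured by
\[
\eta(x)=\|Q_xTP_x\|+\|TY_x\|,\qquad Y_x=Q_xR_0^*P_x-P_xR_0^*Q_x .
\]
If $T$ is compact, then $\eta(x)\to0$ at both endpoints, since $Y_x^*$ and one of $Q_x$, $P_x$ tend to zero strongly.

\begin{lemma}\label{lem:gauge}
There is an absolute constant $C$ such that $\big||Z(x)|-1\big|\le C\eta(x)$. If $T$ is compact and $A$ is the gauge \eqref{eq:gauge}, then for $x$ near $a$ or $b$ the sign in \eqref{eq:interface} can be chosen so that
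\be\label{eq:approx}
\|R^x-R_0-Q_xTQ_x\|_{\mathcal J^1}\le C\eta(x).
\ee
\end{lemma}

\begin{proof}
We fix $x$ and drop it from $Q$, $P$, $\eta$, and $Z$. All implied constants are absolute. The operators $U_j=1+2iR_j$ are unitary. We have $QU_jP=e_j\otimes g_j$ and $PU_jQ=g_j\otimes e_j$ for some $g_j=Pg_j$. By \eqref{eq:data}, the function $\ol{e_j}-\rho_je_j$ is continued by a multiple of $\psi_{j,+}$ to some $f\in\dom(H_j)$. It satisfies $(H_j-i)f=-2i\ol{e_j}$ and $Q(H_j+i)f=-2i\rho_je_j$. Hence
\be\label{eq:U}
U_j\ol{e_j}=\rho_je_j+g_j,\qquad\|g_j\|=t_j .
\ee

For the moment let $\om$ be any number of modulus one. Define $A(x)$ by \eqref{eq:gauge} and $H^x$ with the sign $+$, and put $U^x=1+2iR^x$. The left Weyl solution of $H^x$ is $\om e_1$ on $(a,x)$ and $\psi_{0,-}/\|Q\psi_{0,-}\|$ on $(x,b)$. So $PU^xP=PU_0P$ and $QU^xP=\om e_1\otimes g_0$. The block $Q(U^x-U_1)Q$ is a multiple of $e_1\otimes e_1$. The multiple is found from \eqref{eq:U} and its analog $QU^x\ol{\om e_1}=\rho_0\,\om e_1$. Altogether,
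\[
2i(R^x-R_0-QTQ)=(\om^2\rho_0-\rho_1)\,e_1\otimes e_1+(\om e_1-e_0)\otimes g_0+g_0\otimes(\om e_1-e_0).
\]
So the left-hand side of \eqref{eq:approx} is at most
\[
m(\om)=|\om^2\rho_0-\rho_1|+t_0\|\om e_1-e_0\| .
\]
The other sign in \eqref{eq:interface} corresponds to $-\om$.

We claim that $m(\om_*)=O(\eta)$ for some $\om_*$. Choose $\om_1$ with $\spr{\om_1e_1}{e_0}\ge0$, so that $\|\om_1e_1-e_0\|\le\sqrt2\dist(e_0,\C e_1)$. From $e_1\otimes g_1-e_0\otimes g_0=2iQTP$ we obtain
\be\label{eq:t}
|t_1-t_0|\le2\eta,\qquad t_0\|\om_1e_1-e_0\|\le2\sqrt2\,\eta .
\ee
Next, $\ol{e_0}\otimes\ol{g_0}=-2iQR_0^*P=-2iY_xP$, so $t_0\|T\ol{e_0}\|\le2\eta$. By \eqref{eq:U},
\[
|\om_1^2\rho_0-\rho_1|=|\spr{e_0}{U_0\ol{e_0}}-\spr{\om_1e_1}{U_1\ol{\om_1e_1}}|
\le2\|T\ol{e_0}\|+2\|\om_1e_1-e_0\| .
\]
Hence $t_0|\om_1^2\rho_0-\rho_1|=O(\eta)$. If $t_0\ge1/2$, we can take $\om_*=\om_1$.

If $t_0<1/2$, then $|\rho_0|>1/2$, and \eqref{eq:t} gives $\big||\rho_0|-|\rho_1|\big|=O(\eta)$. Choose $\om_*$ with $|\om_*^2\rho_0-\rho_1|=\big||\rho_0|-|\rho_1|\big|$ and $\re(\om_*\ol{\om_1})\ge0$. Then
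\[
t_0|\om_*-\om_1|\le t_0|\om_*^2-\om_1^2|
\le2t_0\big(|\om_*^2\rho_0-\rho_1|+|\om_1^2\rho_0-\rho_1|\big)=O(\eta).
\]
Together with \eqref{eq:t} this proves the claim.

Since $|\rho_0|^2+t_0^2=1$, we have, with $w=\spr{\om_*e_1}{e_0}$,
\[
\om_*^{-2}Z-1=\ol{\rho_0}(\om_*^{-2}\rho_1-\rho_0)+t_0(t_1-t_0)w^2+t_0^2(w^2-1)=O(\eta).
\]
This gives the first assertion. If $\om^2=Z/|Z|$, it also gives $|\pm\om-\om_*|=O(\eta)$ for one of the signs. As $m$ has Lipschitz constant at most $3$, we get $m(\pm\om)=O(\eta)$ for that sign.
\end{proof}

It remains to sum the errors over a grid. For a general trace class operator the norms $\|Q_{y_n}TP_{y_n}\|$ need not be summable. Here they are, because the off-diagonal blocks of both resolvents have rank one.

\begin{lemma}\label{lem:sum}
If $T$ is trace class, then $\sum_n\sup_{x\in I_n}\eta(x)<\infty$ for every grid.
\end{lemma}

\begin{proof}
Since $\eta$ is invariant under reflection, we may consider a grid at $b$. Write $Q_n=Q_{y_n}$, $P_n=P_{y_n}$, and $\mu_n=\|Q_nTP_n\|$. Then $\mu_n\to0$. We first show $\sum\mu_n<\infty$.

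Let $l\ge1$, and let $k>l$ be so large that $\mu_k\le\gam/2$. Choose unit vectors $u=Q_ku$ and $v=P_kv$ such that the numbers $\gam_j=\spr{u}{R_jv}$ satisfy $|\gam_0|\ge\gam$. Then $|\gam_1|\ge\gam/2$. Since $Q_kR_jP_k$ has rank one,
\[
Q_{k-l}R_jP_{k+l}=\gam_j^{-1}\spr{u_j}{\cdot}\,v_j,\qquad
v_j=Q_{k-l}R_jv,\quad u_j=P_{k+l}R_j^*u .
\]
By \eqref{eq:decay}, $\|u_0\|,\|v_0\|\le\kappa^l$. Each of $\|u_1-u_0\|$, $\|v_1-v_0\|$, $|\gam_1-\gam_0|$ is at most $\mu_k$. Subtracting the two formulas gives
\[
\|Q_{k-l}TP_{k+l}\|\le C(\gam)(\kappa^l+\mu_k)\mu_k .
\]
Fix $l$ so that the right-hand side is at most $\mu_k/4$ for all large $k$.

Let $\nu_n$ be the norm of the compression of $T$ to $(y_{n-2l},y_{n+2l})$. By \eqref{eq:pinch}, $\sum\nu_n\le4l\|T\|_{\mathcal J^1}$. Now split
\[
Q_nTP_n=(Q_n-Q_{n-2l})T(P_n-P_{n+2l})+Q_{n-2l}TP_n+(Q_n-Q_{n-2l})TP_{n+2l}.
\]
For large $n$ we obtain
\[
\mu_n\le\nu_n+\tfrac14(\mu_{n-l}+\mu_{n+l}).
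\]
Summing over $n_0\le n\le n_1$ gives
\[
\frac12\sum_{n=n_0}^{n_1}\mu_n\le4l\|T\|_{\mathcal J^1}+\frac l2\|T\| .
\]
Hence $\sum\mu_n<\infty$.

As $T$ has a symmetric kernel, the numbers $\ell_n=\|T\chi_n\|=\|\chi_nT\|$ satisfy $\ell_n\le\nu_n+\mu_n+\mu_{n+1}$, so they are summable too. Let $x\in I_n$. Then $\|Q_xTP_x\|\le\mu_n+\ell_n$. By \eqref{eq:decay}, $\|\chi_kY_x\|\le\kappa^{|n-k|-1}$ for $k\ge1$, and $\|Q_1Y_x\|\le\kappa^{n-1}$. Therefore
\[
\eta(x)\le\mu_n+\ell_n+\|T\|\kappa^{n-1}+\sum_{k\ge1}\ell_k\kappa^{|n-k|-1},
\]
and the right-hand side is summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the signs as in Lemma~\ref{lem:gauge}. In trace norm, $Q_xTQ_x$ tends to $0$ at $a$ and to $T$ at $b$. So \eqref{eq:approx} gives condition (a) of Lemma~\ref{lem:crit}. On a grid, for large $n$ and $x\in I_n$,
\[
\|\hat\chi_n(R^x-R_0)\hat\chi_n\|\le\|\hat\chi_nT\hat\chi_n\|+C\eta(x).
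\]
So (b) follows from \eqref{eq:pinch} and Lemma~\ref{lem:sum}. This proves the theorem for $\psi_{0,+}$, $\psi_{1,-}$.

By \eqref{eq:gauge}, $D_x(i)$ is a positive multiple of $\ol{\om(x)}\,W(\psi_{0,+},\psi_{0,-})$. Theorem~\ref{thm:fin} at $z=i$ and the convergence in $L^1_*$ now determine the additive constant:
\be\label{eq:const}
\int_\R\frac{\xi(\lam,H_1,H_0)}{1+\lam^2}\,d\lam
=\lim_{c\downarrow a,\ d\uparrow b}\big(\arg\om(d)-\arg\om(c)\big).
\ee

Interchanging $H_0$ and $H_1$ replaces $Z$, $\om$, $A$ by $\ol Z$, $\ol\om$, $A^{-1}$. By \eqref{eq:const} it replaces $\xi$ by $-\xi$, including the constant. Moreover,
\[
\#^A_{(c,d)}(u_0,u_1)=-\#^{A^{-1}}_{(c,d)}(u_1,u_0)
\]
if the Wronskian is nonzero at $c$ and $d$. Indeed, a matrix in $SL(2,\R)$ acts on angles by an increasing map which commutes with the shift by $\pi$. Applying $A^{-1}$ to both vectors therefore preserves $\lfloor\Delta/\pi\rfloor$, and the complex case follows by averaging. This gives the statement for $\psi_{0,-}$, $\psi_{1,+}$.
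\end{proof}

\section{Appendix: The spectral shift function and two inequalities}
\label{sec:xi}

We list the standard facts used above. The trace class and the Hilbert--Schmidt class are denoted by $\mathcal J^1$ and $\mathcal J^2$.

Let $H$, $H'$ be self-adjoint with trace class resolvent difference. By Krein's theorem \cite{kr}, there is a real function $\xi\in L^1_*$, unique up to an additive constant, such that
\be\label{eq:krein}
\tr\big((H-z)^{-1}-(H'-z)^{-1}\big)=\int_\R\frac{\xi(\lam,H,H')}{(\lam-z)^2}\,d\lam,\qquad\im z\ne0 .
\ee
With this sign $\xi$ jumps upward at isolated eigenvalues of $H$, as \eqref{eq:kt} requires. It is opposite to the sign in \cite{ya}. Outside $\sig(H)\cup\sig(H')$ we use the locally constant representative. Clearly $\xi(H,H'')=\xi(H,H')+\xi(H',H'')$ up to a constant. The additive constant in $\xi$ can be chosen so that
\be\label{eq:xibound}
\|\xi(\cdot,H,H')\|_{L^1_*}\le C\|(H-i)^{-1}-(H'-i)^{-1}\|_{\mathcal J^1}
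\ee
with an absolute constant $C$ \cite[Sects.~8.5 and 8.7]{ya}. Suppose $H,H'\ge1$, the inverses differ by a rank one operator, and $\xi=0$ on $(-\infty,1)$. Then $\xi$ has one sign \cite[Chap.~8]{ya}, and \eqref{eq:krein} gives
\be\label{eq:rankone}
\int_1^\infty|\xi(\lam,H,H')|\,\lam^{-2}d\lam=\|H^{-1}-(H')^{-1}\| .
\ee

If $T\in\mathcal J^1$ and $\Pi_n$ are mutually orthogonal projections, then \cite{si}
\be\label{eq:pinch}
\sum_n\|\Pi_nT\Pi_n\|\le\|T\|_{\mathcal J^1}.
\ee

Finally, let $f,g\in L^2(c,d)$ and let $B$ be the operator in $L^2(c,d)$ with kernel $f(s)g(t)$ for $s<t$ and $0$ otherwise. The weighted Hardy inequality \cite{mu} states that
\be\label{eq:hardy}
\|B\|\le2\max_{c\le y\le d}\|f\|_{L^2(c,y)}\|g\|_{L^2(y,d)} .
\ee

\end{document}
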